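# The transverse amplitude of hard vector-meson electroproduction from quark and gluon GPDs at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroproduction of light vector mesons is treated with a light-cone sum rule for Compton scattering of two virtual photons. The transverse amplitude, which diverges in collinear factorization, comes out finite at any skewness and involves neither a meson wave function nor quark transverse momenta. It is derived through order $\alpha_s$ for unpolarized and polarized quark and gluon generalized parton distributions. Its leading term, absent from the handbag model, is the non-analytic part of the quark distribution at $x=\xi$. The known end-point divergence corresponds to the evolution of this term. At fixed coupling the spectral densities are obtained to all orders, and consequences for $\sigma_L/\sigma_T$ and for the relative phase of the amplitudes are worked out.

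## 1 Introduction

Goloskokov and Kroll [1] have described electroproduction of the mesons $V=\rho^0,\omega,\phi$ in terms of generalized parton distributions (GPDs). Their central step was a calculation of the amplitude for $\gamma^*_Tp\to V_Tp$. Collinear factorization holds for longitudinal polarization [2], but for this amplitude it gives divergent integrals over the momentum fractions in both the meson and the proton [3,4]. In Ref. [1] these are regularized by the quark transverse momentum in a Gaussian wave function, which has two parameters per meson fitted to the transverse data. The calculation is of leading order, treats evolution approximately and is made for $x_{\rm Bj}\lesssim0.2$. It describes the data well, except for the phase $\delta_{LT}$ between the transverse and longitudinal amplitudes.

The longitudinal amplitude is now analyzed at next-to-leading order [5], and for pions two loops have been reached [6]. Progress on the transverse amplitude has been made in the high-energy limit, where the momenta of the exchanged gluons act as a regulator; the complete twist-three result is known there at leading order [7]. We know of no expression in terms of GPDs that is finite without a model regulator and includes radiative corrections.

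Here we derive such an expression. We replace the meson by a current of virtuality $s$ and recover it from the discontinuity of the resulting Compton amplitude in $s$. The main result is the sum rule (4) with the spectral densities (14)–(16) and (31). It is gauge invariant, holds at any skewness and is independent of the factorization scale through order $\alpha_s$. No parameter is fitted to meson production. The price is the pair of sum-rule assumptions stated in Sect. 2.

The method is the one Khodjamirian used for the $\gamma^*\rho\to\pi$ form factor [8]. The new difficulty is that the cut in $s$ overlaps with the cut in the energy. Duality was applied to small-$x$ meson production in Refs. [9,10], and a soft-overlap term was modeled in Ref. [11]. The closest earlier work is that of A. Ivanov and Kirschner [12]. Using a wave function suggested by sum rules, they interpreted the end-point logarithm at small $x$ as evolution of gluons into an effective, higher-twist quark distribution. In our result this role is played by the ordinary twist-two quark GPD.

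The sum rule is set up in Sect. 2 and its spectral densities are derived in Sect. 3. Sect. 4 deals with the end-point singularities and Sect. 5 with double distributions. The all-order results and their consequences follow in Sects. 6 and 7. The remaining GPDs are treated in Sect. 8, and Sect. 9 summarizes.

## 2 The sum rule approach

Let $j^\mu=\sum_ae_a\bar q_a\gamma^\mu q_a$ and $J_V^\mu=\sum_a{\cal C}_V^a\bar q_a\gamma^\mu q_a$, with $\langle0|J^\mu_V|V\rangle=f_Vm_V\epsilon^\mu$. The flavor weights are ${\cal C}^u_\rho=-{\cal C}^d_\rho={\cal C}^{u,d}_\omega=1/\sqrt2$ and ${\cal C}^s_\phi=1$. The photon has momentum $q$, the current $J_V$ carries away $q'$, and $P=(p+p')/2$. We use

$$Q^2=-q^2,\quad s=q'^2,\quad \nu=2P\cdot q,\quad \xi=\frac{Q^2+s}{2\nu},\quad z=\frac{Q^2-s}{Q^2+s}.\tag{1}$$

The momentum transfer $t$, the proton mass $m$ and the quark masses are neglected in the hard scattering. The Compton tensor is

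$$i\!\int\! d^4x\,e^{iq'x}\langle p'|T J_V^\mu(x)j^\nu(0)|p\rangle=-g_\perp^{\mu\nu}A_T+i\epsilon_\perp^{\mu\nu}A_U+b'^\mu b^\nu A_L+\dots\tag{2}$$

where the dots stand for photon helicity flip. The sign of $\epsilon_\perp$ is chosen so that helicity $\pm1$ selects $A_T\pm A_U$. The vectors $b=q+2Q^2P/\nu$ and $b'=q'-2sP/\nu$ obey $b\cdot q=b'\cdot q'=0$, $b^2=Q^2$ and $b'^2=-s$. Both currents are therefore conserved, and no kinematical singularity in $s$ is introduced. Each Dirac structure of the proton is treated separately.

We take $b'/m_V$ and $-b/Q$ as the longitudinal polarization vectors. The minus sign accounts for the helicity-dependent sign in the convention of Ref. [13] used by the experiments. With ${\cal M}_i$ denoting the amplitudes for $\gamma^*p\to Vp$, the meson pole is

$$eA_{T,U}\simeq\frac{f_Vm_V{\cal M}_{T,U}}{m_V^2-s},\qquad eA_L\simeq\frac{f_V{\cal M}_L}{Q\,(m_V^2-s)}.\tag{3}$$

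We fix $t$, $Q^2>s_0$ and a physical value of $\nu$ with $2\nu>Q^2+s_0$, where $s_0$ is the continuum threshold. Two assumptions are made.

**(A)** In the disc $|s|\le s_0$ the functions $A_i$ are analytic off the positive real axis, and their discontinuity there is saturated by the meson.

**(B)** On the circle $|s|=s_0$ they may be replaced by their twist-two approximations (quark-hadron duality).

We multiply $A_i$ by $w(s)=\exp[(m_V^2-s)/M_B^2]$, with $M_B$ the Borel parameter, and integrate around the circle. Cauchy's theorem, applied to the hadronic and to the twist-two expression, gives

$${\cal M}_{T,U}=\frac{e}{f_Vm_V}\int_0^{s_0}\!ds\,w\,\rho_{T,U},\qquad{\cal M}_L=\frac{eQ}{f_V}\int_0^{s_0}\!ds\,w\,\rho_L.\tag{4}$$

Here $\rho_i=[A_i(s+i0)-A_i(s-i0)]/(2\pi i)$ is computed at twist two. The same assumptions for the two-point function of $J_V$ give [14]

$$\int_0^{s_0}\!ds\,w=\kappa f_V^2,\qquad\int_0^{s_0}\!ds\,s\,w=\kappa f_V^2m_V^2,\qquad\kappa=\frac{4\pi^2}{1+\alpha_s/\pi+\dots}.\tag{5}$$

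Thus $s_0$ and $M_B$ are set by static properties of the meson. At lowest order the standard values $s_0=1.5\,{\rm GeV}^2$ and $M_B^2=1\,{\rm GeV}^2$ give $m_\rho\simeq0.75\,$GeV and $f_\rho\simeq0.19\,$GeV.

## 3 The spectral densities

Let $K$ stand for $H$ or $E$, with $H^g(x,0,0)=xg(x)$. With $y=x/\xi$ we define

$$F^q(y)=\sum_ae_a{\cal C}^a_V\big[K^a(x,\xi,t)-K^a(-x,\xi,t)\big],\qquad F^g(y)=\frac1\xi\sum_ae_a{\cal C}_V^aK^g(x,\xi,t).\tag{6}$$

At twist two,

$$A_T=\int\! dy\,\big[F^qc_T^q+F^gc_T^g\big],\qquad A_L=\frac2{Q^2+s}\int\! dy\,\big[F^qc_L^q+F^gc_L^g\big].\tag{7}$$

The one-loop $\overline{\rm MS}$ kernels are known [15,16]. We set $a_s=\alpha_s/(4\pi)$, $C_F=4/3$, $T_F=1/2$ and

$$L=\ln\frac{(Q^2+s)(z-y)}{2\mu_F^2},\qquad L'=L|_{y=1}=\ln\frac{-s}{\mu_F^2},\qquad L_Q=L|_{y=-1}=\ln\frac{Q^2}{\mu_F^2}.$$

The symbol $[X]_R$ denotes $X$ minus its principal parts at $y=\pm1$. Up to terms that drop out of (7) by symmetry in $y$, the kernels read

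$$\begin{aligned}
c_T^q&=\frac1{z-y}+a_sC_F\bigg\{\frac{2L^2-3L-9-L'^2+3L'-L_Q^2+3L_Q}{z-y}+\Big[\frac{6yL-(z+y)L^2}{1-y^2}\Big]_R\bigg\},\\
c_T^g&=a_sT_F\Big[\frac{2(L^2-2L)}{1-y^2}-\frac{4z(z-y)(L^2-4L)}{(1-y^2)^2}\Big]_R,\\
c_L^q&=a_sC_F\Big[\frac{4L}{1-y^2}\Big]_R,\qquad c_L^g=a_sT_F\Big[\frac{16(z-y)L}{(1-y^2)^2}\Big]_R .
\end{aligned}\tag{8}$$

The density $\rho_i$ is not simply the imaginary part of (7). For $-s_0<s<0$ one has $1<z<1/\xi$, and (7) is already complex because of the cut in the energy. The physical amplitude is defined there by a contour passing above the cut of the kernel, which runs from $y=z$ to the right. This function has to be continued around $s=0$ in both directions.

For this purpose we take the GPDs to be piecewise analytic in $y$ and $\xi$, with breaks at $y=\pm1$, as they are in the models of Sect. 5. Let $F_<$ and $F_>$ be the branches for $|y|<1$ and $y>1$. We require that $F_>$ can be continued through the upper half plane to the points $z(s)$ with $0<|s|\le s_0$. At lowest order this is what (A) demands, since $\pi F^q_>(z)$ is then the absorptive part in the energy. We also require that near $y=1$ both branches differ from a common analytic function by $O(|1-y|^p)$, with $p>0$ for quarks and $p>1$ for gluons. A jump in the slope of the quark GPD is thus allowed. The non-analytic part of the GPD is

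$$\Phi(y)=F_<(y)-F_>(y+i0),\qquad y<1.\tag{10}$$

It is complex in general.

For complex $s$ we integrate along the polygon through $-1/\xi,-1,1,1/\xi$. On it the argument of $L$ avoids the negative real axis whenever ${\rm Im}\,s\ne0$. Let $\lambda=\ln(s/\mu_F^2)$.

For ${\rm Im}\,s>0$ the point $z$ moves below the contour, and no deformation is needed. At positive $s$ one finds

$$A(s+i0)=\int dy\,F(y)\,c(y+i0)\big|_{L'=\lambda-i\pi}.$$

For ${\rm Im}\,s<0$ the point $z$ moves upwards and drags the contour along. The amplitude is then the integral over the undeformed polygon plus the integral of $F_>c$ around the cut of $c$. Both are analytic in the lower half disc, so the twist-two amplitude has the analyticity used in (4).

As $s$ reaches the positive axis, the polygon lies below the cut, and the loop passes above $y=1$. We write the polygon integral as the integral above the cut minus the integral of $Fc$ around the cut. The two loops cancel for $y>1$ and leave $F_>-F_<$ for $z<y<1$. Hence

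$$A(s-i0)=\Big\{\int dy\,F(y)\,c(y+i0)-\int_z^1dy\,\Phi(y)\big[c(y+i0)-c(y-i0)\big]\Big\}_{L'=\lambda+i\pi},$$

where the second integral includes the turn around $y=z$. The difference of the two boundary values is

$$\rho=\int dy\,F(y)\,h(y+i0)+\int_z^1dy\,\Phi(y)\,k(y).\tag{11}$$

The hard kernel $h$ consists of the terms of $c$ that contain $L'$, with $L'\to-1$ and $L'^2\to-2\lambda$. Apart from those displayed in $c_T^q$, these terms are minus the principal parts at $y=1$. With $\bar y=1-y$, the principal parts of the four brackets in (8) are

$$\begin{aligned}
T,q:&\quad\frac{6L'-(1+z)L'^2}{2\bar y},&T,g:&\quad(1-z)\Big[\frac{L'^2-2L'}{\bar y}+z(L'^2-4L')\Big(\frac1{\bar y}+\frac1{\bar y^2}\Big)\Big]+\frac{4z}{\bar y},\\
L,q:&\quad\frac{2L'}{\bar y},&L,g:&\quad\frac{4(zL'+1)}{\bar y}-\frac{4(1-z)L'}{\bar y^2}.
\end{aligned}\tag{12}$$

The hard term therefore involves only the convolutions

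$$I_n=\int\frac{dy\,F(y)}{(1-y-i0)^n},\qquad I_z=\int\frac{dy\,F(y)}{z-y-i0}.\tag{13}$$

For $y>z$ the soft kernel $k$ consists of the terms of $c$ that contain $L$, with $L\to-1$ and $L^2\to-2l$, where $l=\ln[(Q^2+s)(y-z)/(2\mu_F^2)]$. In the terms $L^n/(z-y)$ we subtract and add $\Phi(z)$. The antiderivative $-L^{n+1}/(n+1)$ shows that the added term has the coefficient $1$, $\lambda$ and $\lambda^2-\pi^2/3$ for $n=0,1,2$.

Collecting terms, we obtain $\rho_T=\Phi^q(z)+a_sC_F\,r^q+a_sT_F\,r^g$ with

$$\begin{aligned}
r^q={}&(2\lambda-3)(I^q_z-I_1^q)+(1-z)\lambda I_1^q\\
&+\Phi^q(z)\Big[\lambda^2-L_Q^2+3L_Q+\frac{\pi^2}3-9-i\pi(2\lambda-3)\Big]\\
&+\int_z^1dy\,\Big\{(4l-3)\frac{\Phi^q(y)-\Phi^q(z)}{y-z}+\frac{2(z+y)l-6y}{1-y^2}\,\Phi^q(y)\Big\},
\end{aligned}\tag{14}$$

$$\begin{aligned}
r^g={}&2(1-z)\big[(\lambda-1)I_1^g+z(\lambda-2)(I_1^g+I_2^g)\big]\\
&-\int_z^1dy\,\Phi^g(y)\Big[\frac{4(l-1)}{1-y^2}+\frac{8z(y-z)(l-2)}{(1-y^2)^2}\Big].
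\end{aligned}\tag{15}$$

The longitudinal density is

$$\rho_L=\frac{2a_s}{Q^2+s}\bigg\{C_F\Big[2I_1^q-4\!\int_z^1\!\frac{dy\,\Phi^q}{1-y^2}\Big]+T_F\Big[4zI_1^g-4(1-z)I_2^g+16\!\int_z^1\!dy\,\frac{(y-z)\Phi^g}{(1-y^2)^2}\Big]\bigg\}.\tag{16}$$

The quark terms have at most a simple pole at $y=1$ and the gluon terms at most a double pole. All integrals therefore converge under the stated conditions on $p$. For $s\to0$ the densities are bounded by a power of $|\ln s|$. Hence the amplitudes (4) are finite.

A check is provided by GPDs with support in $|y|<1$, for which $\Phi=F$. Take $F^q=(1-y^2)P_N'$ and $F^g=(1-y^2)^2P_N''$, with $P_N$ a Legendre polynomial of even degree. Then $I_1^q=2$, $I_1^g=4$ and $I_2^g=4P_N'(1)-4$. The two square brackets in (16) become $4P_N(z)$ and $16P_N(z)$. This is the dependence on $z$ required by conformal symmetry, see Eq. (26).

## 4 The end-point singularities

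For $Q^2\gg s_0$ one has $1-z\simeq2s/Q^2$, and the soft terms in (16) vanish like a power. Eqs. (4) and (5) then give

$${\cal M}_L\to e\,\frac{4\pi\alpha_sf_V}{Q}\big[C_FI_1^q+I_1^g\big].\tag{17}$$

This is the leading-twist amplitude for the asymptotic distribution amplitude [11,17], including its normalization.

In the same limit the gluon contribution to the transverse amplitude is

$${\cal M}_T^g\to e\,\frac{2\pi\alpha_sf_Vm_V}{Q^2}\big[(2\bar\lambda-3)I_1^g+(\bar\lambda-2)I_2^g\big],\tag{18}$$

where $\bar\lambda$ is the mean of $\lambda$ with the weight $s\,w(s)$.

The collinear result of Mankiewicz and Piller, Eq. (7) of Ref. [3], is $\pi\alpha_sf_Vm_V[{\cal I}_1I_1^g+{\cal I}_2I_2^g]/(3Q^2)$, apart from charges and an overall phase. The ${\cal I}_n$ are divergent integrals over the momentum fraction $\tau$ in the meson. For the asymptotic distribution amplitude, their Eqs. (3)–(5) and (10) give ${\cal I}_1\simeq(6+3+3)\int d\tau/\tau$ and ${\cal I}_2\simeq(3+3)\int d\tau/\tau$. (Their text quotes 9 for the second coefficient; the equations give 6.) Both coefficients agree with (18) under the replacement

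$$\int\frac{d\tau}\tau\ \to\ \ln\frac s{\mu_F^2}.\tag{19}$$

The end-point divergence has thus become an ordinary collinear logarithm. For $s<0$ the convolution (7) is independent of $\mu_F$ through order $\alpha_s$, and analytic continuation preserves this property. The logarithm is therefore compensated by the evolution of the lowest-order term $\Phi^q(z)$. From (15),

$$\frac{d\Phi^q(z)}{d\ln\mu_F^2}\Big|_{\rm gluon}\to2a_sT_F(1-z)\,(2I_1^g+I_2^g),\qquad z\to1.\tag{20}$$

Evolution hence generates a term in $\Phi^q$ that is linear in $1-y$. By (10), $\Phi^q=(c_1+i\pi c_2)(1-y)$ corresponds to the terms $c_1(1-y)\theta(1-y)+c_2(y-1)\ln|y-1|$ in $F^q$. Their contribution to ${\cal M}_T$ is of order $f_Vm_V/Q^2$. This is the same power as in (18), but without the factor $\alpha_s$. A calculation that starts from one-gluon exchange does not contain it.

The second divergence found in Ref. [3] comes from $I_2^q$, which does not exist for such a GPD. In (14) it is replaced by

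$$I^q_z-I^q_1=(1-z)\int\frac{dy\,F^q(y)}{(z-y-i0)(1-y-i0)}.$$

The double pole is split by $2s/Q^2$, and the integral is finite.

## 5 The double distribution model

The GPDs of Ref. [1] are built from double distributions [18] which, for $\beta>0$, are sums of terms

$$f(\beta,\alpha)=\beta^{-\delta}\big[(1-\beta)^2-\alpha^2\big]^n .$$

They are extended to $\beta<0$ with a sign $\sigma$, equal to $-1$ for the quark combination in (6) and $+1$ for gluons. We omit constant factors and the factor $1/\xi$ in $F^g$.

The GPD is $\xi^{-1}\int d\beta\,f(\beta,y-\beta/\xi)$. For $y>1$ the lower limit is $\beta_1=\xi(y-1)/(1-\xi)$. For $|y|<1$ it is $-\xi(1-y)/(1+\xi)$. The upper limits coincide, so $\Phi$ is the integral between the two lower limits, with $\beta_1$ continued to $e^{i\pi}\xi(1-y)/(1-\xi)$. Splitting this integral at $\beta=0$ and rescaling each part gives

$$\begin{aligned}
\Phi(y)&=\xi^{-\delta}(1-y)^{n+1-\delta}\big[\sigma J(-\xi)-e^{-i\pi\delta}J(\xi)\big],\\
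J(\xi)&=(1-\xi)^{\delta-1}\int_0^1dv\,v^{-\delta}(1-v)^n\Big[1+y+(1-y)\,v\,\frac{1+\xi}{1-\xi}\Big]^n .
\end{aligned}\tag{21}$$

For integer $n$ the integral is a sum of $n+1$ beta functions. Sea quarks, with $1\le\delta<2$, are reached by continuation in $\delta$; the pole at $\delta=1$ cancels for $\sigma=-1$. The conditions of Sect. 3 hold with $p=n+1-\delta$.

At small $\xi$ and for $z\ge1$ one has

$$I^q_z=\pi\Big[i-\cot\frac{\pi\delta}2\Big]\,\xi^{-\delta}\int_{-1}^1d\alpha\,(1-\alpha^2)^n(z-\alpha)^{-\delta}.$$

Gluons have the same form, and the same phase if $\delta_g=\delta_{\rm sea}-1$. We now use the identity $-(1+e^{-i\pi\delta})\Gamma(1-\delta)=\pi[i-\cot(\pi\delta/2)]/\Gamma(\delta)$. For $s\ll Q^2$ it follows that

$$\frac{\Phi^q(z)}{I_1^q}=\frac{\Gamma(2n+2-\delta)}{\Gamma(\delta)\Gamma(n+1-\delta)\Gamma(n+2-\delta)}\Big(\frac s{Q^2}\Big)^{n+1-\delta},\qquad\frac{I_2}{I_1}=\frac{\delta(2n+1-\delta)}{2(n-\delta)},\tag{22}$$

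where the second relation requires $n>\delta$.

The transverse amplitude thus discriminates sharply between profiles. For $n=\delta$ the soft term is $\delta(\delta+1)(s/Q^2)I_1^q$, and ${\cal M}_T/{\cal M}_L$ is positive at lowest order. For $n>\delta$ the soft terms are power suppressed, and

$$\rho_T\to\frac{2a_ss}{Q^2}\Big\{C_F\big[\lambda I_1^q+(2\lambda-3)I_2^q\big]+(2\lambda-3)I_1^g+(\lambda-2)I_2^g\Big\}.\tag{23}$$

For $\mu_F^2\ge s_0$ every coefficient in (23) is negative, while $I_2/I_1>0$. The ratio ${\cal M}_T/{\cal M}_L$ is then negative, whereas experiment finds $\cos\delta_{LT}>0$ [19].

Within the sum rule, and at leading power, the measured sign therefore requires a sea-quark GPD whose slope is not continuous at $x=\xi$. In particular, the choice $n=2$ imposed at every scale in Ref. [1] cannot be carried over. By (20) it is not stable under evolution either.

## 6 Results on cross sections

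If the running of the coupling is neglected, the densities can be found to all orders. Conformal symmetry then fixes the contribution of a twist-two operator of even spin $N$ and anomalous dimension $\gamma_N$, including its total derivatives [16,20]. We write Eqs. (3.19) and (3.20) of Ref. [16] in four dimensions and use Euler's integral for the hypergeometric function:

$$A_T^{(N)}=O_NC_T\int_0^1\frac{du\,(u\bar u)^\ell}{(uQ^2-\bar us)^{\ell}},\qquad A_L^{(N)}=O_NC_L\int_0^1\frac{du\,(u\bar u)^\ell}{(uQ^2-\bar us)^{\ell+1}}.\tag{24}$$

Here $\bar u=1-u$ and $\ell=N+\gamma_N/2$. The $C_{T,L}$ are the Wilson coefficients of the inclusive structure functions $2x_{\rm Bj}F_1$ and $F_L$. The factor $O_N$ is $\nu^N\mu_F^{\gamma_N}/B(\ell+1,\ell+1)$ times the matrix element of the operator. This matrix element is a polynomial in $\xi$ and has no cut in $s$. In the singlet channel (24) applies to each eigenvector of the anomalous dimension matrix.

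Let $u_s=s/(Q^2+s)=(1-z)/2$, so that $uQ^2-\bar us=(Q^2+s)(u-u_s)$. For a general power $a<1$ of the denominator, the spectral density of the integral is $(Q^2+s)^{-a}$ times

$$\frac{\sin\pi a}\pi\int_0^{u_s}\frac{du\,(u\bar u)^\ell}{(u_s-u)^a}=\frac{\Gamma(\ell+1)\,u_s^{\ell+1-a}}{\Gamma(a)\Gamma(\ell+2-a)}\;{}_2F_1(-\ell,\ell+1;\ell+2-a;u_s).\tag{25}$$

Continuing to $a=\ell$ and $a=\ell+1$, we find Legendre functions of degree $\ell$:

$$\rho_T^{(N)}=\frac{O_NC_T}{(Q^2+s)^\ell}\,\frac{(1-z^2)P_\ell'(z)}{2(\ell+1)},\qquad\rho_L^{(N)}=\frac{O_NC_L}{(Q^2+s)^{\ell+1}}\,P_\ell(z).\tag{26}$$

The double logarithms seen in (14) are absent here. For a given conformal operator the limit $s/Q^2\to0$ is regular to all orders.

Let ${\cal H}_N=A_T^{(N)}(s=0)=O_NC_TQ^{-2\ell}/(\ell+1)$. Up to flavor weights, this is the contribution of the same operator to deeply virtual Compton scattering (DVCS). With $P_\ell(1)=1$, $P'_\ell(1)=\ell(\ell+1)/2$ and (5), the sum rule gives for each $N$ at large $Q^2$

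$${\cal M}_T^{(N)}=e\kappa\,\frac{f_Vm_V}{Q^2}\,\ell(\ell+1)\,{\cal H}_N,\qquad{\cal M}_L^{(N)}=e\kappa\,\frac{f_V}Q\,(\ell+1)\frac{C_L}{C_T}\,{\cal H}_N.\tag{27}$$

The parameters $s_0$ and $M_B$ have dropped out.

Suppose now that at small $\xi$ the matrix elements can be replaced by their forward values [21] and are dominated by one Regge pole in $N$. The Sommerfeld-Watson transformation replaces the sum over $N$ by the term at the pole, times a signature factor that does not depend on $s$. For $\gamma_N=0$ and $N=\delta$, Eq. (27) then reproduces the case $n=\delta$ of (22), which was derived independently. The ratio $C_L/C_T$ at the pole is the inclusive ratio $R_{\rm DIS}$ of longitudinal and transverse cross sections. Hence

$$R=\frac{\sigma_L}{\sigma_T}=\frac{Q^2}{m_V^2}\Big(\frac{R_{\rm DIS}}{\ell}\Big)^2,\qquad\frac{d\sigma_{\rm DVCS}}{dt}\propto Q^{-4\ell}\quad\text{at fixed energy}.\tag{28}$$

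This relation contains only measurable quantities. For $N\to1$ and a gluon distribution growing like $Q^{2\gamma}$ with small $\gamma$, one has $R_{\rm DIS}\simeq\gamma$ and $\ell\simeq1$. Eq. (28) then agrees with the estimate $R=(Q^2/m_V^2)\gamma^2/(1+\gamma)^2$ of Ref. [9]. A single conformal Regge exchange has also been applied to these processes at strong coupling [22].

For orientation we insert $R_{\rm DIS}\simeq0.25$ [23]. The measured behavior $\sigma_{\rm DVCS}\propto(Q^2)^{-1.54}$ [24] gives $\ell\simeq0.77$ if the variation of the $t$ slope is ignored. For the $\rho$ this yields $R\simeq1.4$ at $Q^2=8\,{\rm GeV}^2$ and $R\simeq2.6$ at $15\,{\rm GeV}^2$. The ZEUS values of $r_{00}^{04}$ [19] correspond to $R\simeq3.0$ for $6<Q^2<10\,{\rm GeV}^2$ and $R\simeq4.4$ above $10\,{\rm GeV}^2$. The one-pole, fixed-coupling limit thus gives an amplitude ratio of the right sign that is about 30% too small. A quantitative comparison requires (14)–(16) with evolved GPDs.

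## 7 Results on the relative phase

A single Regge pole gives $\delta_{LT}=\arg({\cal M}_T/{\cal M}_L)=0$. Ref. [1] finds about $3^\circ$ for HERMES kinematics, while the measured value is about $26^\circ$ [25].

The sum rule contains an additional source of phase. The $D$ term [26], omitted in Ref. [1], has support in $|y|<1$. It therefore contributes the real function $\Phi^q=2\sum_ae_a{\cal C}_V^aD^a(y)$. This enters ${\cal M}_T$ at order $\alpha_s^0$ but ${\cal M}_L$ only at order $\alpha_s$. (A term of this type was considered for $\sigma_L$ at low energy in Ref. [27].)

The asymptotic part of the $D$ term has $N=2$. Let $d$ be the ratio of its contribution to $A_T(s=0)$ to that of the Regge pole. Adding the two terms in (27) and neglecting $\gamma_2$, we obtain

$$\delta_{LT}=\arg(1+a_Td)-\arg(1+a_Ld),\qquad a_T=\frac6{\ell(\ell+1)},\qquad a_L=\frac{3\,(C_L/C_T)_{N=2}}{(\ell+1)R_{\rm DIS}}.\tag{29}$$

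For quarks $(C_L/C_T)_{N=2}=\alpha_sC_F/(3\pi)$. With $\alpha_s=0.3$, $\ell=1$ and $R_{\rm DIS}=0.25$, one has $a_T=3$ and $a_L\simeq0.25$. A negative $D$ term together with a mainly imaginary Regge amplitude gives $d\simeq i|d|$. The phase is then positive, as observed, and $|d|=0.15$ would give $22^\circ$.

This number illustrates the sensitivity and is not a prediction. Moreover, $d$ falls roughly like $\xi$, so the mechanism cannot account for a large phase at HERA energies.

## 8 The role of $\widetilde H$ and proton helicity flip

The amplitude $A_U$ has the form of $A_T$ in (7), with $K=\widetilde H$ or $\widetilde E$, $\widetilde H^g(x,0,0)=x\Delta g(x)$, and a plus sign in the quark combination (6). Its kernels are [15]

$$c_U^q=c_T^q+a_sC_F\Big[\frac{2(z-y)L}{1-y^2}\Big]_R,\qquad c_U^g=a_sT_F\Big[\frac{2(L^2-2L)}{1-y^2}-\frac{4y(z-y)(L^2-4L)}{(1-y^2)^2}\Big]_R.\tag{30}$$

The two brackets have the principal parts $-(1-z)L'/\bar y$ and $(1-z)(L'^2-4L')/\bar y^2+4/\bar y$ at $y=1$. With all quantities formed from the polarized GPDs, Eq. (11) gives

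$$\begin{aligned}
\rho_U={}&\Phi^q(z)+a_sC_F\Big[r^q-(1-z)I_1^q+2\int_z^1dy\,\frac{(y-z)\Phi^q}{1-y^2}\Big]\\
&+a_sT_F\Big\{2(1-z)(\lambda-2)I_2^g-\int_z^1dy\,\Phi^g\Big[\frac{4(l-1)}{1-y^2}+\frac{8y(y-z)(l-2)}{(1-y^2)^2}\Big]\Big\}.
\end{aligned}\tag{31}$$

The hard gluon term contains only $I_2^g$, at large $Q^2$ with the same coefficient as in (18). This agrees with Eq. (8) of Ref. [3].

A check of the quark terms is obtained with $F^q=(1-y^2)\,\theta(1-|y|)$ and $\mu_F=Q$. Then $I_1^q=2$ and $I_z^q=2z-(1-z^2)(\lambda-i\pi)$. The integral in (14) equals $(1-z)[5z-1-(1+3z)\lambda]$. The imaginary parts and the terms linear in $\lambda$ cancel, leaving

$$\rho_U=(1-z^2)\Big[1+a_sC_F\Big(\frac{\pi^2}3-5-\ln^2\frac s{Q^2}\Big)\Big].$$

This is the known one-loop spectral density of the $\gamma^*\gamma^*\to\pi$ form factor for the asymptotic pion distribution amplitude [28].

The kernels do not depend on the proton's helicity. With the cross section normalized as in Ref. [1], and $i=L$ for $\mu=0$ and $i=T$ for $\mu=\pm1$, the natural parity amplitudes are

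$${\cal M}^N_{\mu+,\mu+}=\sqrt{1-\xi^2}\Big[{\cal M}_i(H)-\frac{\xi^2}{1-\xi^2}{\cal M}_i(E)\Big],\qquad{\cal M}^N_{\mu-,\mu+}=-\frac{\sqrt{t_{\rm min}-t}}{2m}\,{\cal M}_i(E).\tag{32}$$

The explicit $\xi$ is taken at $s=m_V^2$. The unnatural parity amplitudes follow in the same way from $\mu{\cal M}_U(\widetilde H)$ and $\mu{\cal M}_U(\widetilde E)$, with an additional factor $\xi$ for helicity flip. This covers all amplitudes calculated in Ref. [1], without an expansion in $\xi$.

## 9 Summary

We have expressed the amplitudes for $\gamma_T^*p\to V_Tp$ and $\gamma_L^*p\to V_Lp$ through twist-two quark and gluon GPDs, complete through order $\alpha_s$ and for any skewness. In contrast to Ref. [1], no transverse-momentum regulator and no fitted wave function are needed, and the result is consistent with GPD evolution. The transverse amplitude starts at order $\alpha_s^0$ with the non-analytic part of the quark GPD at $x=\xi$. This term absorbs the end-point divergence of the collinear calculation, and the divergence of the convolution with the quark GPD is absent. The longitudinal amplitude has the correct leading-twist limit. At fixed coupling the spectral densities are Legendre functions to all orders, which leads to the relations (28) and (29).

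The result is a sum rule and not a factorization theorem. It rests on assumptions (A) and (B). The omitted higher-twist and condensate terms are suppressed by inverse powers of $s_0$ or $M_B^2$, but not necessarily of $Q^2$. Eqs. (28) and (29) assume in addition a fixed coupling and a single Regge pole. We have made no fit and do not claim a better description of the data than Ref. [1]. Such a fit must use exact evolution, because the transverse amplitude is governed by the behavior of the GPDs at $x=\xi$.
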